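# Two-dimensional Average-energy Games Are Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** In an average-energy game, one player tries to keep the long-run average of the accumulated weights below a threshold. These games are known to be decidable in dimension one and undecidable from dimension three on. We prove that they are undecidable in dimension two, even for weights in $\{-1,0,1\}$ and threshold zero. The games in our proof have only one unbounded counter, and they do not simulate a machine. We reduce from Hilbert's tenth problem, coding a candidate solution in the slope of a half-plane into which the opponent tries to push the averages.

We also show that one dimension stays decidable when the counter is replaced by a stack. Mean-payoff pushdown games whose weight is the stack height are decidable, and EXPTIME-complete for unary thresholds. These two results answer the decidability questions left open by Bouyer, Hofman, Markey, Randour and Zimmermann.

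## 1 Introduction

Games on weighted graphs are a standard model for synthesizing controllers that manage resources. The controller $P_0$ and the environment $P_1$ move a token along the edges. The sum of the weights seen so far, called the *energy level*, stands for the stock of a resource. The *average-energy* objective asks $P_0$ to keep the long-run average of this level below a threshold. It goes back to Thuijsman and Vrieze [13] and was taken up in [2] and [4]. With a single resource, the winner can be decided in NP ∩ coNP [4].

With several resources, the weights are vectors and $P_0$ must meet all thresholds together. For example, take the threshold $(0,0)$, and suppose that $P_0$ repeatedly chooses between two cycles that bring the energy level back to zero. Suppose that the levels sum to $(2,-1)$ along the first cycle and to $(-1,2)$ along the second. Each dimension alone is easy to satisfy. Yet $P_0$ loses, since both vectors lie in the half-plane $x+y>0$. For bounded weights, such half-planes are the basis of an algorithm for multi-dimensional mean-payoff games [8].

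Bouyer, Hofman, Markey, Randour and Zimmermann [3] proved that one-dimensional average-energy games remain decidable under a lower bound on the energy level. They also proved undecidability in dimension two with lower bounds, and in dimension three without bounds. They left two decidability questions open.

The first concerns *two dimensions without bounds*. The three-dimensional proof stores the two counters of a robot game [11] as $(x,y,-x-y)$, so that three upper bounds amount to two equality tests. In dimension two this device gives a single counter, stored as $(u,-u)$, and reachability games with one counter are decidable. A second testable counter is hard to come by, because lowering an energy level never harms $P_0$. Later work on multi-dimensional averages [6] treats one-player and probabilistic systems, with lower limits in place of upper limits.

The second concerns *pushdown games*. A lower-bounded average-energy game is a mean-payoff game on a one-counter system whose weight is the counter value. The authors of [3] ask whether arbitrary pushdown games with such weights can be solved. With bounded weights, mean-payoff pushdown games are undecidable [7]. Michaliszyn and Otop [10] solve the one-player problem for the average total price of the stack. They note that the two-player problem inherits undecidability from [7] in their model, which allows symbols of price zero.

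**Our Contribution.** First, we prove that two-dimensional average-energy games are undecidable (Theorem 1). This completes the classification by dimension.

Our games use only the counter $(u,-u)$. We show that $P_0$ wins them if he can answer every half-plane, and we index the relevant half-planes by a real number $z\ge1$. An excursion of the counter to height $h$ contributes a combination of $h^2$, $hz$ and $h$ to the sum being averaged. A challenge mechanism forces $h$ to be the integer square root of a previously computed quantity. This is enough to decode a tuple of natural numbers from $z$ and to test a Diophantine system on it. As a result, $P_1$ has a winning half-plane exactly when the system has a solution.

The strategy of $P_0$ adapts Blackwell's approachability argument [1], in the form used in [8]. Hilbert's tenth problem over $\mathbb Q$ was linked to mean-payoff objectives by Velner [14], for finite-memory strategies and Boolean combinations over many dimensions. That reduction is of a different kind from ours.

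Second, we solve mean-payoff pushdown games whose weight is the stack height, or any total stack price with positive prices (Theorem 2). This extends the decidability result of [3] from a counter to a stack.

Third, we observe that an algorithm from [8] closes the complexity gap in [3] for multi-dimensional games with both energy bounds (Proposition 1).

## 2 Preliminaries

**Graph games.** A $k$-dimensional game is a triple $G=(S_0,S_1,E)$. The finite set $S=S_0\uplus S_1$ of states is divided between the players, and $E\subseteq S\times\mathbb Z^k\times S$ is a finite set of weighted edges. Every state has an outgoing edge. A *play* is an infinite path from a given initial state, in which the owner of the current state picks the next edge.

**Payoffs.** The *energy level* $\mathrm{EL}(\pi_{\le n})$ is the sum of the first $n$ weights of the play $\pi$. The *area* of a segment of $\pi$ is the sum of the energy levels reached after each of its edges. The *average-energy* of $\pi$ is
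$$\overline{\mathrm{AE}}(\pi)=\limsup_{n\to\infty}\frac1n\sum_{i=1}^n \mathrm{EL}(\pi_{\le i}),$$
where the upper limit is taken in each coordinate.

**Strategies.** A strategy maps each play prefix that ends in a state of its player to an outgoing edge. A player *wins* if he has a strategy all of whose outcomes are winning for him. For a set $Y$ of vertices of a possibly infinite arena, $\mathrm{Attr}(Y)$ is the set of vertices from which $P_0$ can force a visit to $Y$.

**Decision problem.** The *AE threshold problem* asks, given $G$, an initial state and $t\in\mathbb Q^k$, whether $P_0$ can enforce $\overline{\mathrm{AE}}(\pi)\le t$. The variant AEL also requires all energy levels to be non-negative. The variant AELU requires them to lie between zero and a given vector $U$. Numbers are written in binary unless stated otherwise.

| Objective | $k=1$ | $k=2$ | $k\ge3$ |
|---|---|---|---|
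| AE | NP ∩ coNP [4] | **undecidable** | undecidable [3] |
| AEL | decidable [3] | undecidable [3] | undecidable [3] |
| AELU | EXPTIME-complete [4] | **EXPTIME-complete** | **EXPTIME-complete** |

*Table 1. The threshold problems by dimension. Bold entries are proved here.*

## 3 From Two Dimensions to a Family of One-dimensional Games

In Sections 3 and 4, the dimension is two and the threshold is $(0,0)$. Let $\mathbf a=(1,-1)$ and $\mathbf d=(1,1)$. For a real number $z\ge1$, the *$z$-cost* of a vector is
$$\mathrm{cost}_z(x,y)=\tfrac{z+1}{2}\,x+\tfrac{z-1}{2}\,y .$$
Thus $\mathrm{cost}_z(\mathbf a)=1$ and $\mathrm{cost}_z(\mathbf d)=z$. The $z$-cost of a segment of a play is the $z$-cost of its area. Both coefficients are non-negative, which gives one half of the connection between costs and the objective:

$(\ast)$ If, for some $z\ge1$, the $z$-cost per step of a play has a positive upper limit, then $P_0$ loses that play.

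For the other half we need some structure. A *path labelled* $w_1,\dots,w_m$ is a chain of edges with these weights, through fresh states that have no other edges. A *hub game* is a game with a set $H$ of $P_1$-states, called *hubs*, that includes the initial state and has the following properties.

- Each hub $p$ has exactly two outgoing edges, both of weight $\mathbf 0$. One leads to a sink with a self-loop of weight $\mathbf 0$. The other leads to a $P_0$-state $p'$.
- From $p'$, player $P_0$ may *idle*, by following a path labelled $\mathbf a,-\mathbf a$ back to $p$. His only other move is an edge of weight $\mathbf 0$ to a state $s_p$.

A *round* is a segment of a play from one visit to $H$ to the next. It is *balanced* if it starts and ends with energy level $\mathbf 0$. A balanced idle round has area $\mathbf a$.

Given a function $\varphi_z\colon H\to\mathbb R$, called a *potential*, the *excess* of a round $\rho$ from $p$ to $q$ is
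$$\mathrm{cost}_z(\rho)+\varphi_z(q)-\varphi_z(p).$$

**Lemma 1.** *Let $G$ be a hub game and $K\ge1$. Suppose that for every real $z\ge1$ there are a potential with $|\varphi_z|\le Kz^2$ and a strategy $\sigma_z$ with the following property. From any hub with energy level $\mathbf 0$, unless $P_1$ moves to the sink, $\sigma_z$ produces a balanced round of length at most $Kz$, with energy levels of Euclidean norm at most $Kz$, and with excess at most $0$. Then $P_0$ wins $G$.*

*Proof.* Player $P_0$ plays in phases, and phase $k\ge1$ consists of $k$ rounds. Let $V_k$ be the area of the play before phase $k$. Let $V_k^+=(x,y)$ be its coordinatewise positive part, and $r_k=\|V_k^+\|$. If $x>y$ and
$$z:=\frac{x+y}{x-y}\le k^{1/8},$$
then $P_0$ uses $\sigma_z$ in every round of the phase. Otherwise he idles in every round.

All rounds are balanced. If $P_1$ ever moves to the sink, the energy level stays $\mathbf 0$ forever and $P_0$ wins. So assume that $P_1$ never does, and let $\Delta_k$ be the area of phase $k$.

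In the first case the potentials telescope, so $\mathrm{cost}_z(\Delta_k)\le2Kz^2$. By the choice of $z$,
$$V_k^+\cdot\Delta_k=(x-y)\,\mathrm{cost}_z(\Delta_k)\le 2Kk^{1/4}r_k .$$
In the second case $\Delta_k=k\mathbf a$ and $x-y\le k^{-1/8}(x+y)$. Therefore
$$V_k^+\cdot\Delta_k=k(x-y)\le2k^{7/8}r_k .$$

Put $\alpha_k=2Kk^{7/8}$ and $\beta_k=2K^2k^{5/4}$. In both cases $V_k^+\cdot\Delta_k\le\alpha_kr_k$, and every initial part of the phase has an area of norm at most $\beta_k$. Since $V_{k+1}\le V_k^++\Delta_k$ coordinatewise,
$$r_{k+1}^2\le\|V_k^++\Delta_k\|^2\le(r_k+\alpha_k)^2+\beta_k^2 .$$
Induction from $r_1=0$ gives
$$r_{k+1}\le\sum_{j\le k}\alpha_j+\Big(\sum_{j\le k}\beta_j^2\Big)^{1/2}=O(k^{15/8}).$$

A prefix that ends in phase $k$ has length at least $k(k-1)/2$. Both coordinates of its area are at most $r_k+\beta_k=O(k^{15/8})$. Hence the average-energy is at most $(0,0)$. ∎

## 4 Undecidability in Dimension Two

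We define a class of functions of $z$ that can express Diophantine systems. We then turn each function $F$ of the class into a hub game in which one traversal has $z$-cost $F(z)$ under optimal play.

### 4.1 Diophantine Systems as Functions of the Slope

For real $x\ge0$, let $R(x)=\lfloor\sqrt{x+1/2}\rfloor$. On natural numbers this is the integer square root. For $h\in\mathbb N$,
$$2h^2-2x-1\le0\quad\Longleftrightarrow\quad h\le R(x).\tag{1}$$
If $z\ge1$ and $0\le x\le z$, then $R(x)\le z$. Indeed, either $R(x)\le1$, or $R(x)\le R(x)^2-\frac12\le x$.

The next three polynomials will be the costs of three kinds of excursion:
$$C_1(h,z)=h(h+2)+\tfrac92h(h-1)-16hz,\qquad C_2=C_1+h^2-h,\qquad C_3=C_1+h^2 .$$
For integers $1\le h\le z$ and $j\in\{1,2,3\}$,
$$C_j(h,z)-C_j(h-1,z)\le13h-9-16z<0.\tag{2}$$

*Terms* denote functions of $z\in[1,\infty)$, and are defined inductively.

- $1$ and $z$ are terms.
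- If $f$ and $g$ are terms, so are $-f$, $f+g$ and $\max(f,g)$.
- If $f$ is a term with $0\le f(z)\le z$ for all $z\ge1$, and $j\in\{1,2,3\}$, then $[f]_j$ is a term. Its value is $C_j(R(f(z)),z)$.

By induction, every term is $O(z^2)$ in absolute value and takes integer values at integer $z$. The constant $0$ and the absolute value of a term are expressible. Whenever the brackets are defined, so are
$$R(f)=[f]_3-[f]_2\qquad\text{and}\qquad R(f)^2=[f]_3-[f]_1 .$$

A *system* is a finite set of equations of the forms $\xi_i=1$, $\xi_i+\xi_j=\xi_l$ and $\xi_i^2=\xi_j$, in unknowns $\xi_1,\dots,\xi_m$ ranging over $\mathbb N$. By the Davis–Putnam–Robinson–Matiyasevich theorem [9], solvability of polynomial equations over $\mathbb N$ is complete for the recursively enumerable sets. The same holds for systems. To see this, move negative monomials to the other side, name all subexpressions, and express products through $(u+v)^2=u^2+v^2+2uv$.

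**Lemma 2.** *From a system one can compute a term $F$ with the following properties. If the system has no solution, then $F(z)\le0$ for all real $z\ge1$. If it has a solution, then $F(z)=1$ for some integer $z\ge1$.*

*Proof.* We use the classical pairing by the excess over a square (see [12]). For $n\in\mathbb N$, let
$$A(n)=n-R(n)^2,\qquad A'(n)=\max(0,R(n)-A(n)).$$
Both values lie in $\{0,\dots,n\}$. For $n=(u+v)^2+u$ they are $u$ and $v$, so $(A,A')$ maps $\mathbb N$ onto $\mathbb N^2$.

Define
$$n_0=R(z)-1,\qquad \xi_i=A(n_{i-1}),\qquad n_i=A'(n_{i-1})\qquad(1\le i\le m).$$
For every real $z\ge1$, all these values are natural numbers not exceeding $z$. So they are terms. As $z$ ranges over the positive integers, $n_0$ takes every value in $\mathbb N$, and hence $(\xi_1,\dots,\xi_m)$ takes every value in $\mathbb N^m$.

Give the three forms of equation the respective *defects*
$$|\xi_i-1|,\qquad|\xi_i+\xi_j-\xi_l|,\qquad|\xi_i-R(\xi_j)|+|\xi_j-R(\xi_j)^2| .$$
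Each defect is a term with values in $\mathbb N$, and it vanishes exactly when its equation holds. Let $F$ be $1$ minus the sum of all defects. ∎

### 4.2 Gadgets

Each hub $p$ will carry one of four gadgets, starting at the state $s_p$. Below, $q$, $q'$ and $r$ are hubs.

- $\mathsf{pay}(w,q)$ is a path labelled $w,-w$ from $s_p$ to $q$.
- $\mathsf{choose}_i(q,q')$ gives $s_p$ to $P_i$, with edges of weight $\mathbf 0$ to $q$ and to $q'$.
- $\mathsf{restart}(q)$ is an edge of weight $\mathbf 0$ from $s_p$ to $q$.
- $\mathsf{climb}(\varepsilon,j,q,r)$, for $\varepsilon\in\{1,-1\}$ and $j\in\{1,2,3\}$, is described in Table 2. The *climber* is $P_0$ if $\varepsilon=1$, and $P_1$ if $\varepsilon=-1$. The other player is the *challenger*.

| State | Owner | First move | Second move |
|---|---|---|---|
| $s_p$ | climber | *climb*: weight $\mathbf a$, to $s_1$ | *stop*: weight $\mathbf 0$, to $s_2$ |
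| $s_1$ | challenger | *wait*: weight $\mathbf 0$, to $s_p$ | *challenge*: weight $\mathbf 0$, to $s_3$ |
| $s_2$ | $P_0$ | *descend*: cycle labelled $-\mathbf a,(-\mathbf d)^4,\mathbf d^4,\tau_j$ | *exit*: weight $\mathbf 0$, to $q$ |
| $s_3$ | $P_0$ | *descend*: cycle labelled $-\mathbf a,\mathbf 0$ | *exit*: weight $\mathbf 0$, to $r$ |

*Table 2. The climbing gadget. All listed weights are multiplied by $\varepsilon$. The states $s_1,s_2,s_3$ are fresh, and exponents denote repetition. The word $\tau_1$ is empty, $\tau_2$ is $\mathbf 0,\mathbf 0$, and $\tau_3$ is $\mathbf a,-\mathbf a$.*

The *height* of a round through this gadget is its number of climb moves. If the round starts at level $\mathbf 0$ and has height $h$, it is balanced exactly when $P_0$ descends $h$ times.

**Lemma 3.** *A balanced round of height $h$ through $\mathsf{climb}(\varepsilon,j,q,r)$ has $z$-cost $\varepsilon C_j(h,z)$ if the climber stops, and $2\varepsilon h^2$ if he is challenged.*

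*Proof.* Changing $\varepsilon$ negates all energy levels, so let $\varepsilon=1$. The ascent visits each of the levels $\mathbf a,2\mathbf a,\dots,h\mathbf a$ in state $s_1$ and then in state $s_p$.

If there is a challenge, the last visit to $s_p$ is replaced by a visit to $s_3$. The cost so far is $h(h+1)$. The descent costs $\sum_{\ell<h}2\ell=h(h-1)$, for a total of $2h^2$.

If the climber stops, the cost on reaching $s_2$ is $h(h+1)+h=h(h+2)$. Consider the cycle from level $(\ell+1)\mathbf a$ to level $\ell\mathbf a$. Its first nine edges reach the levels $\ell\mathbf a-i\mathbf d$ for $i=0,1,2,3,4,3,2,1,0$. They therefore cost $9\ell-16z$. The words $\tau_1,\tau_2,\tau_3$ add $0$, $2\ell$ and $2\ell+1$, respectively. Summing over $\ell=0,\dots,h-1$ gives $C_j(h,z)$. ∎

By (2), the climber would like to go high. We restrain him by making a challenge lead back to the same hub $p$, through a subgame that refunds a fixed amount. A height that is too large can then be challenged again and again. Even a small loss per challenge outweighs whatever he would gain by stopping there once.

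### 4.3 The Game of a Term

We define a procedure $\mathsf{build}(f,\varepsilon,q)$, where $f$ is a term, $\varepsilon=\pm1$, and $q$ is a hub that already has a potential. The procedure creates new hubs, and returns one of them, $p$, whose potential is
$$\varphi_z(p)=\varepsilon f(z)+\varphi_z(q)\qquad\text{for all }z\ge1.\tag{3}$$
Whenever a case below creates $p$ itself, (3) defines its potential.

1. For the term $1$, create $p$ with $\mathsf{pay}(\varepsilon\mathbf a,q)$. For the term $z$, create $p$ with $\mathsf{pay}(\varepsilon\mathbf d,q)$.
2. For $-f$, return $\mathsf{build}(f,-\varepsilon,q)$.
3. For $f+g$, return $\mathsf{build}(f,\varepsilon,\mathsf{build}(g,\varepsilon,q))$.
4. For $\max(f,g)$, let $q_f=\mathsf{build}(f,\varepsilon,q)$ and $q_g=\mathsf{build}(g,\varepsilon,q)$. Then create $p$ with $\mathsf{choose}_i(q_f,q_g)$, where $i=1$ if $\varepsilon=1$, and $i=0$ otherwise.
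5. For $[f]_j$, create $p$ first. Then let $r=\mathsf{build}(f+f+1,-\varepsilon,p)$, and give $p$ the gadget $\mathsf{climb}(\varepsilon,j,q,r)$.

The recursion terminates, by induction on the nesting depth of brackets and then on the size of the term.

To obtain the hub game $G_F$ of a term $F$, create an initial hub $p_0$ with potential $0$, and give it the gadget $\mathsf{restart}(\mathsf{build}(F,1,p_0))$. Every potential is a term, so all potentials are $O(z^2)$.

Call a round *special* if it is idle, passes through the restart gadget, or contains a challenge. Every other round leads to a hub that was created earlier than the one it starts from. Hence any $|H|$ consecutive rounds include a special one.

**Lemma 4.** *Fix $z\ge1$. Balanced rounds of $G_F$ have the following excesses.*

1. *An idle round has excess $1$, a restart round has excess $F(z)$, and a pay round has excess $0$.*
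2. *In a choice gadget, one option has excess $0$. The other has excess at least $0$ if $P_0$ chooses, and at most $0$ if $P_1$ chooses.*
3. *In the climbing gadget built for $[f]_j$ with sign $\varepsilon$, let $h^*=R(f(z))$. Stopping at height $h$ has excess $\varepsilon\big(C_j(h,z)-C_j(h^*,z)\big)$. A challenge at height $h$ has excess $\varepsilon(2h^2-2f(z)-1)$.*

*Proof.* A balanced round through $\mathsf{pay}(w,q)$ has area $w$. Restart and choice rounds have area $\mathbf 0$. Item 1 now follows from (3).

For item 2, the potential of $p$ is the larger of the potentials of $q_f$ and $q_g$ when $P_1$ chooses, and the smaller one when $P_0$ chooses.

For item 3, equation (3) gives $\varphi_z(q)-\varphi_z(p)=-\varepsilon C_j(h^*,z)$ and $\varphi_z(r)-\varphi_z(p)=-\varepsilon(2f(z)+1)$. Add the costs from Lemma 3. ∎

### 4.4 Analyzing the Game

For a given $z$, each player has a *canonical strategy*.

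- In a choice gadget, he picks an option of excess $0$.
- As climber, he climbs to height $h^*$ and stops.
- As challenger, he challenges at height $h^*+1$ and not before.

In addition, $P_0$ never idles, and he exits a descent exactly when the energy level is $\mathbf 0$. Player $P_1$ moves from a hub to the sink exactly when the energy level is not $\mathbf 0$.

If either player plays canonically, then all heights are at most $h^*+1\le z+1$.

**Lemma 5.** *If $F(z)\le0$ for all real $z\ge1$, then $P_0$ wins $G_F$.*

*Proof.* We apply Lemma 1 to the canonical strategies of $P_0$. Their rounds are balanced, and the lengths and energy levels are $O(z)$. It remains to show that no excess is positive. Outside the climbing gadgets this follows from Lemma 4 and $F(z)\le0$.

Suppose that $P_0$ is the climber, so $\varepsilon=1$. Either he stops at $h^*$, with excess $0$, or he is challenged at some $h\le h^*$. In the latter case the excess is at most $0$ by (1).

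Suppose that $P_1$ is the climber, so $\varepsilon=-1$. If $P_1$ stops, he does so at some $h\le h^*\le z$, and the excess is at most $0$ by (2). Otherwise he is challenged at $h^*+1$, and the excess is negative by (1). ∎

**Lemma 6.** *If $F(z)=1$ for some integer $z\ge1$, then $P_1$ wins $G_F$.*

*Proof.* Let $P_1$ play canonically for this $z$. Every energy level in $G_F$ has the form $u\mathbf a+s\mathbf d$ with $|s|\le4$, and $s=0$ at hubs.

If $P_0$ descends forever, then $u$ tends to $+\infty$ or to $-\infty$. One coordinate of the energy level then tends to $+\infty$, and $P_0$ loses. If he reaches a hub with $u\ne0$, then $P_1$ moves to the sink. The average-energy is then $(u,-u)$, and $P_0$ loses again.

So assume that the play consists of infinitely many balanced rounds. Their heights are bounded, so their lengths are bounded by some constant $N$. We claim that every round has excess at least $0$, and every special round has excess at least $1$. Outside the climbing gadgets this is Lemma 4.

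If $P_0$ is the climber, he either stops at some $h\le h^*$ or is challenged at $h^*+1$. If $P_1$ is the climber, he either stops at $h^*$ or is challenged at some $h\le h^*$. In all four cases the excess is non-negative, by (1) and (2). Moreover $f(z)$ is an integer, so the excess of a challenge is an odd integer. It is therefore at least $1$, which proves the claim.

The first $n$ rounds thus take at most $Nn$ steps and have $z$-cost at least
$$\lfloor n/|H|\rfloor-\max_{p\in H}|\varphi_z(p)| .$$
By $(\ast)$, player $P_0$ loses. ∎

### 4.5 Conclusion

By Lemmas 2, 5 and 6, player $P_0$ wins $G_F$ if and only if the given system has no solution. This proves our main result.

**Theorem 1.** *The AE threshold problem is undecidable in dimension two, and its positive instances are not recursively enumerable. This holds already for the threshold $(0,0)$, for weights in $\{\mathbf 0,\pm(1,1),\pm(1,-1)\}$, and for games in which the sum of the two energy levels always lies in $[-8,8]$.*

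If larger weights are allowed, the graph can even be fixed. By [9], there is one system for which it is undecidable, given $n$, whether there is a solution with $\xi_1=n$. Add the defect $|\xi_1-n|$ to $F$, and build the constant $n$ as $\mathsf{pay}(\varepsilon n\mathbf a,q)$. The proofs are unchanged, and only the weights $\pm(n,-n)$ depend on the input.

## 5 Pushdown Games with Unbounded Weights

A *priced pushdown game* has control states $Q=Q_0\uplus Q_1$, a stack alphabet $\Sigma$, and rules $(q,\gamma,q',\mathit{op})$. Here $\gamma$ is the top symbol, or $\bot$ if the stack is empty. The operation $\mathit{op}$ pops one symbol, pushes one symbol, or leaves the stack unchanged. Every configuration has a successor, and plays start with the empty stack.

We are also given prices $\kappa\colon\Sigma\to\mathbb N_{\ge1}$, extended additively to stacks, and offsets $b\colon Q\to\mathbb N$. The configuration $(q,\alpha)$ has weight $b(q)+\kappa(\alpha)$. Player $P_0$ wins if the upper limit of the average weight is at most $t=t_1/t_2\ge0$.

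The stack height is the case $\kappa=1$, $b=0$. One-dimensional AEL games with weights bounded by $W$ are also covered. A level $\ell$ is stored as $\lfloor\ell/W\rfloor$ symbols of price $W$, with $\ell\bmod W$ kept in the control state. A negative level leads to a sink whose offset exceeds $t$.

### 5.1 Characterizing the Winning Region

Let $V$ be the set of configurations, and give $v\in V$ the cost $c(v)=t_2\cdot\mathrm{weight}(v)-t_1$. Then $P_0$ needs an average cost of at most $0$. As in [3], we exploit that there are few low configurations. Put
$$L=\{(q,\alpha):|\alpha|\le t\},\qquad B=|L|\cdot t_1 .$$
We have $c\ge-t_1$ everywhere, and $c\ge1$ outside the finite set $L$.

Let $D=\{-\infty,0,1,\dots,B,\infty\}$. For $c\in\mathbb Z$ and $d\in D$, define $c\oplus d=d$ if $d$ is infinite. For finite $d$, define $c\oplus d=\max(0,c+d)$ if $c+d\le B$, and $c\oplus d=\infty$ otherwise.

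Write $\mathrm{opt}_vf$ for the minimum of $f$ over the successors of $v$ if $P_0$ owns $v$, and for the maximum otherwise. For $f\colon V\to D$, let
$$\Phi f(v)=c(v)\oplus\mathrm{opt}_vf .$$
The operator $\Phi$ is monotone.

Call $X\subseteq V$ *closed* if $X=\mathrm{Attr}(X\cap L)$. A *certificate* for a closed set $X$ is a function $f\colon V\to D$ with $f^{-1}(-\infty)=X$ and $f\ge\Phi f$ outside $X$. Certificates are a variant of the energy progress measures of [5]. Define
$$X^+=\mathrm{Attr}\big(\{v\in L: f(v)<\infty\text{ for some certificate }f\text{ for }X\}\big).$$
This set is closed. It contains $X$, because the function equal to $-\infty$ on $X$ and to $\infty$ elsewhere is a certificate.

**Lemma 7.** *Let $X$ be closed. If $P_0$ wins from every configuration of $X$, then he wins from every configuration of $X^+$. If $X^+=X$, then $P_1$ wins from every configuration outside $X$.*

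*Proof.* Let $f$ be a certificate with $f(v)$ finite, and let $P_0$ move from $v$ so as to minimize $f$. While the play $v_0v_1\cdots$ stays outside $X$, the values of $f$ are finite and $f(v_i)\ge c(v_i)+f(v_{i+1})$. So either the play reaches $X$, or all its prefixes have cost at most $B$. The objective is prefix-independent, and the first claim follows.

Now suppose that $X^+=X$, and let $U=V\setminus X$. Player $P_0$ cannot leave $U$, and $P_1$ can always stay in it. Write $\mathrm{opt}^U$ for $\mathrm{opt}$ restricted to successors in $U$. On $U$, define
$$g_0=0,\qquad g_{N+1}(v)=\max\big(0,\;c(v)+\mathrm{opt}^U_vg_N\big).$$
By induction on $N$, player $P_1$ can stay in $U$ and force, from $v$, a prefix of at most $N$ configurations with cost at least $g_N(v)$. The sequence $g_N$ increases to a limit $g$ with values in $\mathbb N\cup\{\infty\}$. Since branching is finite,
$$g(v)=\max\big(0,\;c(v)+\mathrm{opt}^U_vg\big).\tag{4}$$

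We claim that $g>0$ on $U\cap L$. Suppose instead that $g(v_0)=0$ for some $v_0\in U\cap L$. Let $M\in\mathbb N$ be least such that $g$ takes no value in $(M,M+t_1]$ on $U\cap L$. As $g$ takes at most $|L|-1$ positive values there, $M+t_1\le B$. Define $f$ to be $-\infty$ on $X$, equal to $g$ wherever $g\le M+t_1$, and $\infty$ elsewhere.

Consider a configuration $v$ with $f(v)$ finite. If $v\in L$, then $g(v)\le M$ and $c(v)\ge-t_1$. If $v\notin L$, then $c(v)\ge1$. In both cases (4) gives
$$\mathrm{opt}^U_vg\le g(v)-c(v)\le M+t_1 .$$
Hence $\mathrm{opt}_vf=\mathrm{opt}^U_vg$, and so $\Phi f(v)=f(v)$. Thus $f$ is a certificate and $v_0\in X^+=X$, a contradiction.

As $L$ is finite, there is an $N\ge1$ with $g_N\ge1$ on $U\cap L$. The same inequality holds on $U\setminus L$, where $c\ge1$. So $P_1$ can repeatedly force blocks of at most $N$ configurations with cost at least $1$. The upper limit of the average cost is then at least $1/N$. ∎

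Consequently, the sequence $\emptyset,\emptyset^+,\emptyset^{++},\dots$ reaches the winning region of $P_0$ after at most $|L|$ steps.

### 5.2 An Exponential Time Algorithm

In this subsection, *exponential* means $2^{(n+t)^{O(1)}}$, where $n$ is the length of the input. The numbers $|L|$, $B$ and $|D|^{|Q|}$ are exponential.

For $e\colon L\to D$, let $\bar e$ be the greatest function $V\to D$ that agrees with $e$ on $L$ and satisfies $\bar e=\Phi\bar e$ outside $L$. Let $\Psi e$ be the restriction of $\Phi\bar e$ to $L$. Both depend monotonically on $e$.

**Lemma 8.** *The function $\Psi e$ can be computed from $e$ in exponential time.*

*Proof.* It suffices to compute $\bar e$ on stacks of height $\lfloor t\rfloor+1$. We summarize a stack by the values obtained on returning to it, in the manner of Walukiewicz [15].

Let $\Pi=B+t_1+1$ and $\mu(\alpha)=\min(\kappa(\alpha),\Pi)$. Put $c(q,\gamma,\mu)=t_2(b(q)+\kappa(\gamma)+\mu)-t_1$. The costs of $(q,\alpha\gamma)$ and of $(q,\gamma,\mu(\alpha))$ are either equal or both larger than $B$. So they act in the same way under $\oplus$.

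We define tables $T_j(q,\gamma,\mu,u)\in D$, for $0\le\mu\le\Pi$ and $u\in D^Q$. Let $T_0=\infty$. Let $T_{j+1}(q,\gamma,\mu,u)$ be $c(q,\gamma,\mu)\oplus d$, where $d$ is the optimum for the owner of $q$, over all rules $(q,\gamma,q',\mathit{op})$, of
$$\begin{cases}u(q')&\text{if }\mathit{op}\text{ pops},\\ T_j(q',\gamma,\mu,u)&\text{if }\mathit{op}\text{ leaves the stack unchanged},\\ T_j\big(q',\gamma',\min(\mu+\kappa(\gamma),\Pi),\,T_j(\cdot,\gamma,\mu,u)\big)&\text{if }\mathit{op}\text{ pushes }\gamma'.\end{cases}$$
By induction, $T_j$ is monotone in $u$ and $T_{j+1}\le T_j$. The tables have exponential size, so they stabilize at some $T$ after exponentially many steps.

Extend $e$ to a function $f$ on $V$ by increasing stack height, setting
$$f(q,\alpha\gamma)=T(q,\gamma,\mu(\alpha),f(\cdot,\alpha))\qquad\text{for }|\alpha|\ge\lfloor t\rfloor .$$
The fixed-point equation of $T$ says that $f=\Phi f$ outside $L$. Hence $f\le\bar e$.

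Conversely, induction on $j$ gives $\bar e(q,\alpha\gamma)\le T_j(q,\gamma,\mu(\alpha),\bar e(\cdot,\alpha))$ for all $|\alpha|\ge\lfloor t\rfloor$. The push case applies the induction hypothesis twice, together with monotonicity in $u$. Induction on the height then gives $\bar e\le f$. So $\bar e=f$, and the required values can be read from $T$. ∎

**Lemma 9.** *For closed $X$, the set $X^+\cap L$ can be computed from $X\cap L$ in exponential time.*

*Proof.* We begin with two observations.

(a) The function $\bar e$ is the limit of the iteration of $\Phi$ outside $L$, started from $\infty$. Hence $\bar e(v)=-\infty$ exactly when $P_0$ can force the play from $v$ to visit $L$, and to do so first at a configuration where $e=-\infty$. In particular, if $e^{-1}(-\infty)=X\cap L$, then $\bar e^{-1}(-\infty)=X$.

(b) If $f$ is a certificate for $X$ and $e\le f$ on $L$, then $\bar e\le f$ everywhere. On $X$ this follows from (a). For $v\notin X\cup L$ with $f(v)$ finite, we use induction on $f(v)$. Since $c(v)\ge1$, we have $\mathrm{opt}_vf<f(v)$. The induction hypothesis therefore gives $\mathrm{opt}_v\bar e\le\mathrm{opt}_vf$, and so $\bar e(v)\le\Phi f(v)\le f(v)$.

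Now let $e$ be $-\infty$ on $X\cap L$ and $0$ on $L\setminus X$. Repeatedly replace $e$ by $\Psi e$ on $L\setminus X$. By (a), the new values are never $-\infty$. The sequence therefore increases, and it stabilizes within $|L|(B+1)$ steps. At the limit, $\bar e$ is a certificate. By (b), every iterate lies below every certificate. Hence $X^+=\mathrm{Attr}(Y)$, where $Y=\{v\in L:e(v)<\infty\}$.

It remains to compute $\mathrm{Attr}(Y)\cap L$. Let $e_Y$ be $-\infty$ on $Y$ and $\infty$ on $L\setminus Y$. Repeatedly add to $Y$ all $v\in L$ with $\Psi e_Y(v)=-\infty$. By (a), this adds only elements of the attractor. When nothing more can be added, the set on which $\bar e_Y=-\infty$ is closed under attractor steps. So it is the whole attractor, and its intersection with $L$ is $Y$. ∎

**Theorem 2.** *Priced pushdown games are decidable in doubly-exponential time. They are EXPTIME-complete if the threshold is given in unary, even when the weight is the stack height.*

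*Proof.* The upper bounds follow from Lemmas 7 and 9, since the initial configuration lies in $L$.

For hardness, we reduce from pushdown reachability games, which are EXPTIME-hard [15]. Keep one extra symbol on the stack until the target is reached. Then empty the stack and loop forever. The average stack height is at most $0$ exactly on the plays that reach the target. ∎

Positivity of the prices is necessary. With $\kappa=0$, the offsets give the mean-payoff pushdown games with bounded weights that are undecidable by [7].

## 6 Games with Lower and Upper Bounds

In [3], the multi-dimensional AELU problem is placed between EXPTIME-hardness and NEXPTIME ∩ coNEXPTIME. The gap can be closed with a known algorithm.

Chatterjee and Velner [8, Theorem 1] consider finite $k$-dimensional games in which $P_0$ needs a non-negative lower limit of the average weight in every dimension. They solve games with $n$ states, $m$ edges and weights bounded by $W$ in time $O\big(n^2mkW(knW)^{k^2+2k+1}\big)$.

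**Proposition 1.** *The AELU threshold problem is EXPTIME-complete, also when the dimension is part of the input.*

*Proof.* Hardness holds already in dimension one [4]. For the upper bound, record the energy level $\ell$ in the state, as in [3,4]. An edge that leads to a level $\ell$ with $0\le\ell\le U$ gets the weight $t-\ell$, multiplied by a common denominator of $t$. Every other edge is redirected to a sink with a self-loop of weight $(-1,\dots,-1)$.

Player $P_0$ wins the original game exactly when he wins this game in the sense of [8]. The parameters $n$, $m$ and $W$ are at most exponential in the input length, and $k$ is at most linear. The running time above is therefore exponential. ∎

## 7 Conclusion

Average-energy games without bounds are decidable in dimension one and in no higher dimension. In the games that show this, each single half-plane is easy to analyze, since it suffices to evaluate a term. The undecidability comes from quantifying over all half-planes, combined with the quadratic area of an excursion. In one dimension, by contrast, weights that grow with the stack make mean-payoff pushdown games decidable, although bounded weights do not.

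Our reduction gives no computable gap between the winning and losing cases. We do not know whether optimal thresholds in dimension two can be approximated, or whether the instances won by $P_1$ are recursively enumerable. The exact complexity of priced pushdown games with a binary threshold also remains open.
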